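# Error bounds for a truncated correlation hierarchy in driven-dissipative lattices with large photon numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated hierarchies of correlation functions describe driven-dissipative lattices at polynomial cost, but at large photon number their accuracy has been judged numerically. We introduce a linear truncation, with a cutoff $N_C$ on the total order of the fluctuations around a stationary Gross-Pitaevskii field, and prove an error bound for the coherently driven Bose-Hubbard model with interaction $U$ and loss rate $\gamma$. At fixed mean-field parameters, the error of the rescaled correlation functions is of order $l!\,(CU/\gamma)^l$, where $l=\lfloor N_C/2\rfloor+1$ and $C$ is independent of the number of sites. A suitable cutoff makes the error exponentially small in the photon number per site. For uniformly driven repulsive lattices in any dimension, the bound holds for the exact steady state everywhere outside the mean-field bistability window. For every linearly stable field, including those inside the window, it holds over an exponentially long time.

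## I. Introduction

Lattices of nonlinear resonators reach steady states in which a coherent drive compensates photon loss [1,2]. Their numerical description is hardest at large occupation, where even the local Hilbert space is large. Casteels, Finazzi, Le Boité, Storme and Ciuti [3] proposed two global truncations of the hierarchy of correlation functions: a hard cutoff around the vacuum and a self-consistent soft cutoff around a coherent state. The latter is meant for large occupation and involves of order $N_S^{2N_C+2}$ equations on $N_S$ sites. It was tested against corner-space renormalization [4] on up to nine sites, without an error estimate.

Later work has not, to our knowledge, supplied one. Cumulant closures lack a general validity criterion and can fail [5,6]. Ehlers, Nguyen and Soh [7] recently developed a diagrammatic expansion for Kerr lattices, with polynomial cost at fixed order, and assessed its accuracy numerically. Rigorous mean-field and Gaussian approximations, and their higher-order corrections, typically concern finite times [8–11]. Other rigorous results for dissipative bosons give efficient sampling when noise dominates [12], or locality bounds with multiphoton loss [13]. These results do not control the steady state of an arbitrarily large, strongly driven lattice with one-photon loss.

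In this paper we modify the soft cutoff and prove such a bound at every order up to a cutoff proportional to the photon number. The modified scheme is linear and has of order $N_S^{N_C}$ unknowns. Its error is uniform in $N_S$. The nonlinear frequency shift and the hopping need not be small compared with the loss rate.

Several ingredients have classical precedents. Central-moment closures are used in chemical kinetics [14], where Lyapunov functions have also been used to justify the stationary linear noise approximation [15]. Dominance of the linear part of a hierarchy underlies Carleman error estimates [16]. Modified energies for damped driven Schrödinger equations go back at least to Ref. [17], exponential weights are standard in infinite volume [13,18], and exponentially long exit times are familiar from Freidlin-Wentzell theory [19].

Section II defines the method and states the bound, which is proved in Section III. Section IV treats uniformly driven lattices, and Section V concludes.

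## II. Theoretical framework and description of the method

### A. The master equation

In units $\hbar=\gamma=1$ and in the frame of the drive,

$$\partial_t\hat\rho=-i[\hat H,\hat\rho]+\sum_i\Big(\hat a_i\hat\rho\hat a_i^\dagger-\tfrac12\{\hat a_i^\dagger\hat a_i,\hat\rho\}\Big),$$

$$\hat H=\sum_{ij}h_{ij}\hat a_i^\dagger\hat a_j+\sum_i\Big(\tfrac U2\hat a_i^{\dagger2}\hat a_i^2+F_i\hat a_i^\dagger+F_i^*\hat a_i\Big).\tag{1}$$

We take $U>0$. The attractive case follows by complex conjugation, which maps $(h,U,F)$ to $(-h^*,-U,-F^*)$.

The finite lattice has a distance $d(i,j)$, and a ball of radius $r$ contains at most $\Omega(1+r)^D$ sites. The matrix $h$ is Hermitian, vanishes for $d(i,j)>1$, and satisfies $\sum_j|h_{ij}|\le\Omega$. The rescaled drive $f_i=\sqrt U F_i$ satisfies $|f_i|\le\Omega$. Here $\Omega$ is any fixed number.

The evolution is a trace-preserving semigroup [20]. If $p_k$ is the probability of having $k$ photons in total, the flux between the sectors $k-1$ and $k$ obeys

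$$\frac d{dt}\sum_{j\ge k}p_j\le-kp_k+2\|F\|_2\sqrt{kp_kp_{k-1}}\le-\frac k2p_k+2\|F\|_2^2\,p_{k-1}.$$

Every steady state therefore has $p_k\le(4\|F\|_2^2)^k/k!$. Steady states exist as limits of those of Fock-space truncations, which obey the same bound. Summing the inequality with weights $k^j-(k-1)^j$ and using Gronwall's lemma shows that finite moments stay finite. All states below thus have finite moments of every order.

### B. Equations of motion for the correlation functions

Set $\hat\psi_i=\sqrt U\hat a_i$. The Gross-Pitaevskii equation is $\dot\psi=X(\psi)$, with

$$X_i=-i\big[(h\psi)_i+|\psi_i|^2\psi_i+f_i\big]-\tfrac12\psi_i.\tag{2}$$

For a polynomial $P(\psi,\bar\psi)$, let $\omega(P)$ be the expectation of the corresponding normally ordered operator. The hierarchy reads

$$\frac d{dt}\omega(P)=\omega(\mathcal GP),\qquad \mathcal G=\mathcal D-\frac{iU}2\sum_i\big(\psi_i^2\partial_i^2-\bar\psi_i^2\bar\partial_i^2\big),\tag{3}$$

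where $\partial_i=\partial/\partial\psi_i$ and $\mathcal D=\sum_i(X_i\partial_i+\bar X_i\bar\partial_i)$. This is the usual generator of the generalized $P$ representation [21].

Let $\phi$ be a stationary solution of Eq. (2), and put $z=\psi-\phi$. We write $\dot z=Lz$ for the real-linear equation obtained by linearizing at $\phi$. The mean-field photon number is $|\phi_i|^2/U$. Small $U$ at fixed $f$ is therefore the regime of large occupation, with an unchanged nonlinear shift $|\phi_i|^2$.

### C. Global cutoff on the total order

We define the truncated correlation functions $\tilde\omega$ by $\tilde\omega(1)=1$ and, for monomials $\pi$ in $z,\bar z$,

$$\tilde\omega(\mathcal G\pi)=0\quad(1\le\deg\pi\le N_C),\qquad \tilde\omega(\pi)=0\quad(\deg\pi>N_C).\tag{4}$$

This is one linear system with $\binom{2N_S+N_C}{N_C}-1$ unknowns.

The soft cutoff of Ref. [3] instead centers the expansion self-consistently and limits the creation and annihilation orders separately. The shape of the cutoff matters because $L$ mixes $z$ with $\bar z$. Consider one cavity with $h=-\Delta$ and $g=|\phi|^2$, with both orders limited to two. As $U\to0$, the moments of $\bar z^2z$ and $\bar zz^2$ are governed by a $2\times2$ block with eigenvalues

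$$-\tfrac32\pm\sqrt{4g^2-(2g-\Delta)^2}.$$

At $\Delta=1/2$ the cavity is not bistable, yet this block is singular at $g=5/4$ and unstable beyond it. The cutoff (4) keeps every block of the linearized flow intact.

### D. Regime of validity

We use two conditions on the mean-field solution, each with a margin $\eta>0$.

**(L)** The field is linearly stable: $\|e^{tL}\|\le\Omega e^{-\eta t}$ in the Euclidean norm, for all $t\ge0$.

**(M)** For some $\lambda\in[0,\Omega]$, the following matrix inequality holds:

$$h+\operatorname{diag}\Big[\lambda+\big(\tfrac34-\lambda^2\big)|\phi_i|^2\Big]\ge\eta.$$

For a uniform drive, (M) turns out to be exactly the absence of mean-field bistability (Sec. IV A). For an arbitrary drive profile, the choice $\lambda=\sqrt3/2$ shows that (M) holds whenever $h\ge\eta-\sqrt3/2$.

**Theorem.** *Assume (L) or (M). There are constants $c,C,\nu>0$, depending only on $D,\Omega,\eta$, such that Eq. (4) has a unique solution for $1\le N_C\le c/U$. For a monomial $P$ in $\psi,\bar\psi$ of degree $1\le p\le c/U$, set*

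$$\epsilon=C^p\,l!\,(CU)^l,\qquad l=\lfloor N_C/2\rfloor+1.\tag{5}$$

*(a) Under (M), every steady state satisfies $|\omega(P)-\tilde\omega(P)|\le\epsilon$.*

*(b) Under (M), suppose that initially $\langle\hat a_i^{\dagger m}\hat a_i^m\rangle\le(B/U)^m$ for all $i$ and $m$. Then, for all $t\ge0$,*

$$|\omega_t(P)-\tilde\omega(P)|\le\epsilon+C_B^p\,e^{-\nu t},$$

*where $C_B$ depends only on $B,D,\Omega,\eta$.*

*(c) Under (L), suppose that the initial state is the coherent state with amplitudes $\phi_i/\sqrt U$. Then, for $0\le t\le e^{c/U}$,*

$$|\omega_t(P)-\tilde\omega(P)|\le\epsilon+C^p\,e^{-\nu t}.$$

No constant depends on $N_S$, and the sites in $P$ are arbitrary. We may take $C\ge1/c$. For small $U$, the choice $N_C=2l-1$ with $l=\lfloor1/(eCU)\rfloor$ is then allowed and gives $\epsilon\le C^pe^{-l}$.

## III. Derivation of the error bound

We first show that the hierarchy obeys a maximum principle, so that its error is small whenever high moments of $z$ are small. We then bound these moments using the positivity of the Husimi function.

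Throughout, $C$ denotes constants that may change from line to line and depend only on $D,\Omega,\eta$. The constant $c$ is chosen last. We put $K=\lfloor c/U\rfloor$ and may assume $K\ge1$, so that $U\le c$ and $U(K+2)\le3c$.

### A. Husimi representation

The Husimi function $Q(\psi)\propto\langle\psi/\sqrt U|\hat\rho|\psi/\sqrt U\rangle$ is a probability density. It is a Schwartz function because all moments of $\hat\rho$ are finite. We write $\mathbb E$ for its average and $\|u\|_k=(\mathbb E|u|^k)^{1/k}$.

The standard operator correspondences [22] give a second-order equation for $Q$. For smooth $u$ with polynomially bounded derivatives, it reads

$$\frac d{dt}\mathbb Eu=\mathbb E(\partial_t+\mathcal D+U\mathcal R)u,\qquad
\mathcal R=\sum_i\Big[\partial_i\bar\partial_i+\big(2i\psi_i\partial_i+\tfrac i2\psi_i^2\partial_i^2+\text{c.c.}\big)\Big].\tag{6}$$

One can check Eq. (6) by conjugating $\mathcal G$ with $\exp(-U\sum_i\partial_i\bar\partial_i)$. The diffusion in $\mathcal R$ is not positive, so we use only an absolute bound on it. For real $u$ and a smooth function $\chi$,

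$$|\mathcal R\chi(u)-\chi'(u)\mathcal Ru|\le|\chi''(u)|\,\Gamma(u),\qquad
\Gamma(u)=\sum_i(1+|\psi_i|^2)|\partial_iu|^2.\tag{7}$$

Normal ordering is recovered by replacing $z_i$ with $z_i+i\sqrt U\xi_i$ and $\bar z_i$ with $\bar z_i+i\sqrt U\bar\xi_i$, and averaging over independent standard complex Gaussians $\xi_i$. Since $\|\xi_i\|_k\le\sqrt k$, Hölder's inequality gives, for a monomial $\pi$ of degree $k$,

$$|\omega(\pi)|\le\Big(\max_i\|z_i\|_k+\sqrt{Uk}\Big)^k.\tag{8}$$

We also need a crude bound on the density. Let $\mathcal N_o=\sum_ie^{-\mu_0d(o,i)}|\psi_i|^2$. The Kerr term does not change $\mathcal N_o$. Hopping contributes only through differences of neighboring weights, and hence by at most $C\mu_0\mathcal N_o$. For small $\mu_0$, depending only on $\Omega$,

$$\mathcal D\mathcal N_o\le-\tfrac12\mathcal N_o+C.$$

Evaluating this at $\psi=\phi$ gives $|\phi_o|\le C$.

On functions of the $|\psi_i|^2$, the operator $\mathcal R$ reduces to $\sum_i\partial_i\bar\partial_i$. Thus $\mathcal R\mathcal N_o^k\le Ck^2\mathcal N_o^{k-1}$. For $k\le1/U$, Eq. (6) and Hölder's inequality give

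$$\frac d{dt}\|\mathcal N_o\|_k\le-\tfrac12\|\mathcal N_o\|_k+C.$$

For the initial states in (b), reordering gives $\langle\hat a_i^m\hat a_i^{\dagger m}\rangle\le(m+B/U)^m$. Consequently

$$\|\psi_i\|_{2m}^2\le B+Um\quad(t=0),\qquad \|z_i\|_{2k}\le C_B\quad(t\ge0,\ k\le1/U).\tag{9}$$

The coherent state in (c) belongs to this class with $B\le C$.

### B. Local Lyapunov functions

Fix a site $o$ and $0<\mu\le1$. Define

$$w_i=e^{-\mu d(o,i)},\qquad W=\operatorname{diag}(w_i),\qquad y=W^{1/2}z,$$

$$s_i=|\psi_i|^2-|\phi_i|^2,\qquad \mathcal E=\sum_iw_i\big(|z_i|^2+|z_i|^4\big).$$

With $(u,v)=\sum_i\bar u_iv_i$, we consider functions of the form

$$V_o=\operatorname{Re}(y,Gy)+\sigma\sum_iw_is_i^2,\tag{10}$$

where $\sigma>0$ and $G$ is real-linear, symmetric and of finite range, with $C^{-1}\le G\le C$. We often omit the index $o$. Since $|z_i|^4\le2s_i^2+8|\phi_i|^2|z_i|^2$, we have $C^{-1}\mathcal E\le V\le C\mathcal E$.

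**Lemma 1.** *One can choose $G,\sigma,\mu$ and $\kappa>0$, with bounds depending only on $D,\Omega,\eta$, such that*

$$\mathcal DV\le-2\kappa V\quad\text{under (M)},\tag{11}$$

$$\mathcal DV\le-2\kappa V+C\sum_iw_i\big(|z_i|^3+|z_i|^4\big)\quad\text{under (L)}.\tag{12}$$

*Proof.* In this proof the constants multiplying $\mu$ do not depend on $\mu$. Let $m_i$ be the sum of $|z_j|$ over the sites within the range of $G$ or $h$ from $i$, including $i$. Weights at such sites are comparable, so $\sum_iw_im_i^n\le C\sum_iw_i|z_i|^n$ for $n=2,3,4$.

Put $h'=h+\operatorname{diag}|\phi_i|^2$ and $Y_i=(h'z)_i+s_i\psi_i$. Stationarity of $\phi$ gives $X=-iY-z/2$.

*Case (M).* Take $G=h'+\lambda\ge\eta$ and $\sigma=1/2$. The matrix $\Xi=W^{-1/2}hW^{1/2}-h$ has entries bounded by $\mu|h_{ij}|$, and

$$\bar\partial V=W(Y+\lambda z+\Xi z).$$

Write $q_i=|z_i|^2$ and $\bar z_i\phi_i=\alpha_i+i\beta_i$, so that $s_i=q_i+2\alpha_i$. Insert these expressions in $\mathcal DV=2\operatorname{Re}(\bar\partial V,X)$. Because $(Y,WY)$ is real and $W(h'+\Xi)$ is Hermitian,

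$$\mathcal DV=-(y,Gy)-\sum_iw_is_i(q_i+\alpha_i-2\lambda\beta_i)+2\operatorname{Im}\big(\Xi z,W(Y+\lambda z)\big).$$

The last term is at most $C\mu\sum_iw_im_i(m_i+m_i^3)\le C\mu\mathcal E$. At each site,

$$(q+2\alpha)(q+\alpha-2\lambda\beta)=\big(q+\tfrac32\alpha-\lambda\beta\big)^2-\big(\tfrac12\alpha+\lambda\beta\big)^2.$$

The subtracted square is at most $(\tfrac14+\lambda^2)|\phi|^2q$. Condition (M) says precisely that $G-(\tfrac14+\lambda^2)\operatorname{diag}|\phi_i|^2\ge\eta$. Hence

$$\mathcal DV\le-\sum_iw_i\Big[\eta q_i+\big(q_i+\tfrac32\alpha_i-\lambda\beta_i\big)^2\Big]+C\mu\mathcal E.$$

As $\alpha_i^2+\beta_i^2\le Cq_i$, the square bracket is at least $C^{-1}(q_i+q_i^2)$. A small $\mu$ gives Eq. (11).

*Case (L).* The operator $G_\infty=\int_0^\infty e^{tL^T}e^{tL}dt$ satisfies $C^{-1}\le G_\infty\le C$ and $L^TG_\infty+G_\infty L=-1$. Cut off the integral and Taylor expand the exponentials. Since $\|L\|\le C$, this gives a $G$ of bounded range with $C^{-1}\le G\le C$ and $L^TG+GL\le-1/2$.

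We have $\|W^{1/2}LW^{-1/2}-L\|\le C\mu$ and $|X_i-(Lz)_i|\le C(|z_i|^2+|z_i|^3)$. For small $\mu$, it follows that

$$\mathcal D\operatorname{Re}(y,Gy)\le-\tfrac14\sum_iw_i|z_i|^2+C\sum_iw_i\big(|z_i|^3+|z_i|^4\big).$$

The term $-is_i\psi_i$ in $X_i$ drops out of $\mathcal Ds_i=2\operatorname{Re}(\bar\psi_iX_i)$. Thus $|\mathcal Ds_i|\le C(1+|z_i|)m_i$ and $|\mathcal D\sum_iw_is_i^2|\le C\mathcal E$. A small $\sigma$ gives Eq. (12). ∎

From now on $\mu$ is fixed, and $\sum_iw_i\le C$. Equation (10) gives $|\partial_iV|\le Cw_i(m_i+m_i^3)$, while the second derivatives at site $i$ are at most $Cw_i(1+m_i^2)$. Using $\sum_iw_i^2m_i^8\le(\sum_iw_im_i^4)^2$, we obtain

$$|\mathcal RV|\le C(1+V),\qquad \Gamma(V)\le C(V+V^2).\tag{13}$$

### C. Stability of the truncated hierarchy

Let $\mathcal D_0$ be the derivative along the linear flow $\dot z=Lz$, and put $\mathcal B=\mathcal G-\mathcal D_0$. The quadratic terms of Lemma 1 give, in both cases,

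$$|(e^{tL}z)_o|\le Ce^{-\kappa t}\max_i|z_i|.$$

For a polynomial $u$ in $z,\bar z$, let $|u|_1$ be the sum of the moduli of its coefficients. If $u$ is linear, averaging over a global phase shows that $|u|_1$ is at most twice the supremum of $|u|$ on $\max_i|z_i|\le1$. Hence $|e^{t\mathcal D_0}u|_1\le Me^{-\kappa t}|u|_1$, with $M\le C$. The adapted norm

$$|u|_*=\sup_{t\ge0}e^{\kappa t}|e^{t\mathcal D_0}u|_1$$

therefore satisfies $|u|_1\le|u|_*\le M|u|_1$ and $|e^{t\mathcal D_0}u|_*\le e^{-\kappa t}|u|_*$.

For any linear functional $\omega$ on polynomials, define

$$[\omega]_k=\sup\big\{|\omega(u_1\cdots u_k)|:\ u_j\text{ linear},\ |u_j|_*\le1\big\},$$

with $[\omega]_0=|\omega(1)|$ and $[\omega]_{-1}=0$. This is at most the largest value of $|\omega|$ on a monomial of degree $k$. Conversely, for $P'$ homogeneous of degree $j$ and $|u_1|_*,\ldots,|u_n|_*\le1$,

$$|\omega(P'u_1\cdots u_n)|\le M^j|P'|_1\,[\omega]_{j+n}.\tag{14}$$

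Let $\pi=u_1\cdots u_k$ with $|u_j|_*\le1$. The nonlinear drift in $\mathcal B$ replaces one factor by a quadratic or cubic polynomial of coefficient norm at most $C$. The second-order part replaces two factors $u,u'$ by

$$-iU\sum_i\big[(\phi_i+z_i)^2\,\partial_iu\,\partial_iu'-(\bar\phi_i+\bar z_i)^2\,\bar\partial_iu\,\bar\partial_iu'\big].$$

This has degree at most two and coefficient norm at most $CU|u|_1|u'|_1\le CU$. By Eq. (14), there is a constant $C_0$, independent of $k$ and $N_S$, such that

$$|\omega(\mathcal B\pi)|\le C_0k\Big\{[\omega]_{k+1}+[\omega]_{k+2}+Uk\big([\omega]_{k-2}+[\omega]_{k-1}+[\omega]_k\big)\Big\}.\tag{15}$$

Choose $\theta\le1$ and then $C_1$ so that $C_0[2\theta+6/(C_1\theta^2)]\le\kappa/2$. Take $c$ small enough that $C_1U(K+2)\le1$. The sequence

$$a_k=\lceil k/2\rceil!\,(C_1U)^{\lceil k/2\rceil}$$

is then nonincreasing for $k\le K+2$. It also obeys $Uk\,a_j\le2a_k/C_1$ for $j=k-2,k-1,k$, whenever $j\ge0$. For either of the weights $b_k=\theta^k$ and $b_k=\theta^ka_k$, Eq. (15) gives

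$$|\omega(\mathcal B\pi)|\le\frac{\kappa k}2\,b_k\max_{j\le k+2}\frac{[\omega]_j}{b_j}\qquad(1\le k\le K).\tag{16}$$

Suppose now that $\omega\circ\mathcal G$ vanishes on all polynomials of degree at most $N\le K$. Then

$$\omega(\pi)=\int_0^\infty\omega(\mathcal Be^{t\mathcal D_0}\pi)\,dt\qquad(1\le k\le N).$$

The flow acts separately on each factor of $\pi$, and so supplies a factor $e^{-\kappa kt}$. Integrating Eq. (16) gives the maximum principle

$$\max_{1\le k\le N}\frac{[\omega]_k}{b_k}\le\frac12\max_{j\in\{0,N+1,N+2\}}\frac{[\omega]_j}{b_j}.\tag{17}$$

It has three consequences. First, the homogeneous version of the square system (4) has only the zero solution. There is thus a unique solution $\tilde\omega^N$ for every cutoff $N\le K$. Second, the weight $\theta^ka_k$ gives

$$[\tilde\omega^N]_k\le\tfrac12\theta^ka_k\qquad(1\le k\le K+2).\tag{18}$$

Third, apply Eq. (17) with the weight $\theta^k$ and $N=N_C$ to $\tilde\omega^K-\tilde\omega^{N_C}$. This difference vanishes on constants and equals $\tilde\omega^K$ above degree $N_C$. Therefore

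$$\max_{k\le K}\theta^{-k}[\tilde\omega^K-\tilde\omega^{N_C}]_k\le a_{N_C+1}=l!\,(C_1U)^l.\tag{19}$$

It remains to compare $\tilde\omega^K$ with the exact evolution.

**Lemma 2.** *Suppose that the exact state satisfies*

$$\max_i\|z_i\|_{K+2}\le\theta/4\qquad(t_1\le t\le T).\tag{20}$$

*Then, on this interval,*

$$|\omega_t(P)-\tilde\omega^{N_C}(P)|\le\epsilon+C^pe^{-\kappa(t-t_1)/4}.$$

*Proof.* For small $c$ we have $\sqrt{U(K+2)}\le\theta/4$. Equation (8) then gives $[\omega_t]_k\le(\theta/2)^k$ for $k\le K+2$. Set

$$e_t=\omega_t-\tilde\omega^K,\qquad E(t)=\max_{1\le k\le K}\theta^{-k}[e_t]_k.$$

We have $e_t(1)=0$, and $E(t_1)\le1$ by Eq. (18). Duhamel's formula is

$$e_t(\pi)=e_{t_1}(e^{(t-t_1)\mathcal D_0}\pi)+\int_{t_1}^te_s(\mathcal Be^{(t-s)\mathcal D_0}\pi)\,ds.$$

Together with Eq. (16), it yields

$$\theta^{-k}[e_t]_k\le e^{-\kappa k(t-t_1)}+\frac{\kappa k}2\int_{t_1}^te^{-\kappa k(t-s)}\max\{E(s),2^{-K}\}\,ds.$$

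Let $\Theta(t)=2^{-K}+e^{-\kappa(t-t_1)/4}$, and let $Z$ be the maximum of $E/\Theta$ on the interval. Since $\Theta(s)\le e^{\kappa(t-s)/4}\Theta(t)$, we find $Z\le1+\tfrac23\max\{Z,1\}$. Thus $E\le3\Theta$.

Expand $P$ using $\psi=\phi+z$ and apply Eqs. (14) and (19). This bounds the error by $C^p[l!(C_1U)^l+3\Theta(t)]$. Finally, $e^{-x}\le l!/x^l$ with $x=(c\ln2)/U$ shows that the term $2^{-K}\le2e^{-x}$ can be absorbed in $\epsilon$. ∎

### D. Steady state and relaxation

Assume (M), and take $k=K+2$. Equations (6), (7), (11) and (13) give

$$\frac d{dt}\mathbb EV^k\le k\,\mathbb E\big[-2\kappa V^k+CUk(V^k+V^{k-1})\big].$$

For small $c$ we have $CUk\le\kappa$. Hölder's inequality then gives

$$\frac d{dt}\|V\|_k\le-\kappa\|V\|_k+CUk.$$

Since $|z_o|^2\le CV_o$, it follows that

$$\|z_o\|_{2k}^2\le C\big(e^{-\kappa t}\|V_o\|_k\big|_{t=0}+c\big).\tag{21}$$

In a steady state, $\|V_o\|_k$ is finite and the left side is constant, so the first term can be dropped. Condition (20) holds at all times if $c$ is small. Letting $t\to\infty$ in Lemma 2 proves (a).

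For the initial states in (b), Eq. (9) gives $\|V_o\|_k\le C_B$ at $t=0$. Condition (20) therefore holds after a time $t_1$ that is independent of $U$ and $N_S$. Before $t_1$, both $\omega_t(P)$ and $\tilde\omega(P)$ are bounded by $C_B^p$, by Eqs. (8), (9) and (18). This proves (b), with $\nu=\kappa/4$.

### E. Metastable states

Assume (L). The function $V_o$ need no longer decrease for large fluctuations, and in a large lattice such fluctuations occur somewhere. We show that they are unlikely inside the backward light cone of a given site.

Fix a site $o_*$ and a time $T$. For an integer $k\ge2$ and $0\le t\le T$, define

$$\zeta_o(t)=\Big[1+e^{\mu[d(o,o_*)-v(T-t)]/4}\Big]^{-1},\qquad
\Phi=\sum_o(\zeta_oV_o)^k,\qquad \varrho=\Phi^{1/k}.$$

The velocity $v$ will be a constant. We have $\sum_o\zeta_o^k\le C(1+T)^D$, and we restrict $T$ so that this is at most $2^k$. Hölder's inequality then gives

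$$\sum_o\zeta_o^kV_o^{k-1}\le2\Phi/\varrho.\tag{22}$$

Consider first the drift. Equation (12) implies $\mathcal DV_o\le CV_o$, and $\partial_t\ln\zeta_o=-\mu v(1-\zeta_o)/4$. We choose $v$ so large that

$$\mathcal DV_o+V_o\,\partial_t\ln\zeta_o\le-2\kappa V_o\qquad\text{whenever }\zeta_o\le1/2.$$

If instead $\zeta_o>1/2$, then $\zeta_i\ge\tfrac12e^{-\mu d(o,i)/4}$ for every $i$. Hence

$$|z_i|^2\le CV_i\le C\varrho\,e^{\mu d(o,i)/4},$$

and the sum in Eq. (12) is at most $C(\varrho^{3/2}+\varrho^2)$. Combining the two cases with Eq. (22) gives

$$(\partial_t+\mathcal D)\Phi\le k\Phi\min\big\{C,\,-2\kappa+C(\sqrt\varrho+\varrho)\big\}.$$

For the quantum terms, Eqs. (7), (13) and (22) give

$$|\mathcal R\Phi|\le Ck^2\Phi(1+1/\varrho).$$

The triangle inequality for $\Gamma^{1/2}$, followed by Cauchy-Schwarz, gives

$$\Gamma(\Phi)\le Ck^2\Big[\sum_o\zeta_o^kV_o^{k-1/2}(1+V_o)^{1/2}\Big]^2\le Ck^2\Phi^2(1+1/\varrho).$$

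We use the bounded test function $\chi(\Phi)=\Phi/(\Phi+r^k)$, with $r>0$. It satisfies

$$|\chi''|\le2\chi'/\Phi,\qquad \Phi\chi'\le\min\{(\varrho/r)^k,(r/\varrho)^k\}.$$

Therefore

$$(\partial_t+\mathcal D+U\mathcal R)\chi\le k\Phi\chi'\Big[\min\big\{C,-2\kappa+C(\sqrt\varrho+\varrho)\big\}+CUk(1+1/\varrho)\Big].\tag{23}$$

Take $r$ small enough that $C(2\sqrt r+4r)\le\kappa$. Then take $k=\lfloor c_1/U\rfloor$, with $c_1$ small enough that $CUk(1+4/r)\le\kappa$. The square bracket in Eq. (23) is nonpositive for $r/4\le\varrho\le4r$. It is at most $C$ for $\varrho>4r$, and at most $Cr/\varrho$ for $\varrho<r/4$. In all three regions, the right side of Eq. (23) is at most $Ck4^{-k}$.

In the initial coherent state, $z_i/\sqrt U$ is a standard complex Gaussian, so $\|V_o\|_k\le CUk$. After decreasing $c_1$ if necessary,

$$\mathbb E\chi\big|_{t=0}\le(2CUk/r)^k\le2^{-k}.$$

For $c\ll c_1$ and $T\le e^{c/U}$, both $C(1+T)^D$ and $CkT$ are at most $2^k$. Integrating Eq. (23) then gives $\mathbb E\chi|_{t=T}\le2\cdot2^{-k}$.

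At time $T$ we have $\zeta_{o_*}=1/2$, so $V_{o_*}\ge2r$ implies $\chi\ge1/2$. This event has Husimi probability at most $4\cdot2^{-k}$. Splitting the average accordingly, and using Cauchy-Schwarz and Eq. (9), we obtain

$$\|z_{o_*}\|_{K+2}\le C\sqrt r+C\,(4\cdot2^{-k})^{1/(2K+4)}.$$

The constants here do not depend on $r$. We choose $r$ so that the first term is at most $\theta/8$, then $c_1$ as above, and finally $c/c_1$ so small that the second term is at most $\theta/8$.

Since $o_*$ and $T\le e^{c/U}$ were arbitrary, Eq. (20) holds with $t_1=0$. Lemma 2 proves (c) and completes the proof of the theorem. ∎

## IV. Uniformly driven Bose-Hubbard lattices

### A. Monostable and bistable regions

Consider a periodic hypercubic lattice with hopping $J\ge0$, detuning $\Delta$ and uniform drive $F\ne0$. The eigenvalues of $h$ are

$$\varepsilon_{\mathbf k}=-\Delta-2J\sum_{a=1}^D\cos k_a\ge-\delta,\qquad\delta=\Delta+2DJ.$$

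The homogeneous stationary fields are $\phi=-f/(g-\delta-i/2)$, where $g=|\phi|^2$ solves

$$g\big[(g-\delta)^2+\tfrac14\big]=U|F|^2.\tag{24}$$

Removing a given root $g$ from this cubic leaves the quadratic

$$x^2+(g-2\delta)x+(g-\delta)^2+\tfrac14,$$

whose discriminant is $-(3g^2-4g\delta+1)$. On the other hand, the smallest eigenvalue of the matrix in (M) is $\lambda-\delta+(\tfrac34-\lambda^2)g$. Its maximum, reached at $\lambda=1/(2g)$, is

$$\frac{3g^2-4g\delta+1}{4g}.$$

Thus **(M) holds exactly when Eq. (24) has a single, simple real root**. Statements (a) and (b) apply throughout this region, with uniform constants on compact subsets. It contains the parameters $U=0.05$, $F=1.2$ of Ref. [3] at every detuning, since bistability requires $U|F|^2\ge1/(3\sqrt3)$.

Statement (b) fails as soon as there is a second stationary field $\phi'$. To see this, build the function (10) around either field with $G=\sigma=1$. The estimates of Sec. III B give $\mathcal DV\le CV$ without any stability assumption. Starting from the corresponding coherent state, Eqs. (6) and (13) then give $\mathbb EV\le CUe^{Ct}$. At any fixed time, the two mean fields therefore tend to $\phi$ and $\phi'$ as $U\to0$, whereas (b) would bring them together. Apart from the critical point, where Eq. (24) has a triple root, the region of validity of (b) cannot be enlarged.

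Inside the bistability window, put $A_{\mathbf k}=\varepsilon_{\mathbf k}+2g$. The Fourier blocks of $L$ have eigenvalues $-\tfrac12\pm\sqrt{g^2-A_{\mathbf k}^2}$. Statement (c) applies to each branch for which $A_{\mathbf k}^2-g^2+\tfrac14>0$ on the whole Brillouin zone. On such a branch the truncated hierarchy describes a metastable state, with a lower bound on its local lifetime that is independent of $N_S$.

### B. Bunching and antibunching

In the monostable region, choose the phase of the drive so that $\phi$ is real, and take $N_C=2$. The truncation error is $O(U^2)$. By Eq. (18), the first and second moments of $z$ are $O(U)$. Consequently

$$g^{(2)}_{ij}-1=\frac1g\,\tilde\omega\big((z_i+\bar z_i)(z_j+\bar z_j)\big)+O(U^2).$$

On quadratic polynomials, the contribution of $\mathcal B$ to Eq. (4) is its constant term plus $O(U^2)$. The inverse of $\mathcal D_0$ is uniformly bounded by Sec. III C. Up to a uniform $O(U^2)$ error in real space, the second moments therefore solve the Bogoliubov equations

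$$n_{\mathbf k}=-2g\operatorname{Im}m_{\mathbf k},\qquad (1+2iA_{\mathbf k})m_{\mathbf k}=-ig(2n_{\mathbf k}+U),$$

where $n_{\mathbf k}$ and $m_{\mathbf k}$ are the averages of $\bar z_{\mathbf k}z_{\mathbf k}$ and $z_{\mathbf k}z_{-\mathbf k}$. Solving them gives

$$g^{(2)}_{ij}=1-\frac U{N_S}\sum_{\mathbf k}\cos[\mathbf k\cdot(\mathbf r_i-\mathbf r_j)]\,\frac{A_{\mathbf k}-g}{A_{\mathbf k}^2-g^2+1/4}+O(U^2).\tag{25}$$

The leading term is the familiar result of linearization [1,21]. The new information is that Eq. (25) holds for the exact steady state, with a remainder uniform in $i$, $j$ and $N_S$. It therefore also holds for every limit of finite-lattice steady states, with the sum replaced by an integral.

For the parameters studied in Ref. [3], extrapolation from small clusters placed the bunching transition near $\Delta=0$. Equation (25) shows that this location is not universal. At $\Delta=0$ and $g\ge8DJ/3$, condition (M) holds and every term of the on-site sum is positive. For small $U$ the light is then antibunched by an amount of order $U$, on lattices of every size.

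## V. Conclusions and outlook

A cutoff on the total order turns the expansion around a coherent state into a linear method with a proved error. At fixed $N_C$ the number of equations is polynomial in the lattice size, and the error is $O[(U/\gamma)^{\lfloor N_C/2\rfloor+1}]$ independently of that size. A cutoff proportional to $\gamma/U$ gives exponential accuracy. For uniformly driven repulsive lattices this covers the exact steady state in the whole monostable region. For any linearly stable field it covers exponentially long times.

The result has limits. We have not evaluated the constants, so it does not certify a particular data point such as $U/\gamma=0.05$. It does not assert convergence as $N_C\to\infty$ at fixed $U$. It shows that all limiting steady states in the monostable region agree to exponential accuracy, but not that they coincide. Finally, it does not determine which branch the steady state selects inside the bistability window. That would require comparing the nucleation rates of the two phases.
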